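\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bone}{{1,\ldots,1}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sos}{\mathrm{sos}}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{A Short Proof of the Realization Theorem for Non-negative Masks of
Multivariate Tight Wavelet Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Charina, Putinar, Scheiderer and St\"ockler proved that, in every dimension,
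the polyphase vector of a wavelet mask with non-negative coefficients and sum
rules of order one has a polynomial Agler decomposition and a finite
dimensional transfer function realization. We derive both statements from a
single observation: one finite list of monomials can be read in two ways. The
system matrix is the product of an isometric embedding, a permutation and an
orthogonal matrix. No positivity has to be verified, no linear system has to
be solved, and no result from operator theory is used. We also give a proof,
free of the Positivstellensatz, that the extremal sub-QMF masks are the QMF
masks.
\end{abstract}

\noindent{\bf Keywords:} tight wavelet frame, non-negative mask, Agler
decomposition, transfer function, extremal point.\\

\noindent{\bf Math. Sci. Classification 2020:} 42C40, 47A48, 93B15.

\section{Introduction}

Most constructions of compactly supported tight wavelet frames of $L_2(\R^d)$
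start from a dilation matrix $M\in\Z^{d\times d}$ and a {\em mask}, that is,
a trigonometric polynomial $p(z)=\sum_\alpha p(\alpha)z^\alpha$ on the torus
$\T^d$. The group $G=2\pi M^{-T}\Z^d/2\pi\Z^d$ has order $m=|\det M|$ and acts
by $p^\sigma(z)=p(e^{-i\sigma_1}z_1,\ldots,e^{-i\sigma_d}z_d)$. With the column
vector $F_p=(p^\sigma)_{\sigma\in G}$, the Unitary Extension Principle (UEP) of
Ron and Shen \cite{RS} asks for trigonometric polynomials $a_1,\ldots,a_N$ with
\begin{equation}\label{eq:UEP}
 F_pF_p^*+\sum_{l=1}^N F_{a_l}F_{a_l}^*=I_m\qquad\text{on }\T^d .
\end{equation}
By \cite{CPSS1,LS}, they exist precisely when
\begin{equation}\label{eq:sos}
 1-F_p^*F_p=\sum_{l=1}^L|h_l|^2\qquad\text{on }\T^d
\end{equation}
for some $G$-invariant trigonometric polynomials $h_l$.

In \cite{CPSS2}, Charina, Putinar, Scheiderer and St\"ockler studied a stronger
certificate, which links the UEP to multivariate system theory. Let $f_p$ be
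the vector of polyphase components of $p$, defined in \eqref{eq:fp} below. The
mask $p$ belongs to the class $\calS_A$ if there are polynomial maps
$q_j:\C^d\to\C^{N_j}$, $j=0,\ldots,d$, such that
\begin{equation}\label{eq:Agler}
 1-f_p(\eta)^*f_p(\xi)=q_0(\eta)^*q_0(\xi)
 +\sum_{j=1}^d(1-\xi_j\bar\eta_j)\,q_j(\eta)^*q_j(\xi),
 \qquad \xi,\eta\in\C^d .
\end{equation}
Setting $\xi=\eta\in\T^d$ gives \eqref{eq:sos}, whereas \eqref{eq:sos} does not
imply \eqref{eq:Agler} for $d=3$, see \cite[Example 4.1]{CPSS2}. The main
theorem of that article, \cite[Theorem 4.2]{CPSS2}, states that $\calS_A$
contains every mask with non-negative coefficients that satisfies the sum rules
$p^\sigma(\bone)=\delta_{0,\sigma}$, $\sigma\in G$. Its companion
\cite[Corollary 4.4]{CPSS2} realizes $(f_p,q_0)$ as the transfer function of an
isometric system with a nilpotent state pencil.

The proof in \cite{CPSS2} expands the left side of \eqref{eq:Agler} in
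monomials, splits off a Gram matrix, and shows that it is positive
semi-definite by diagonal dominance. The remainder is telescoped and resummed
over auxiliary index sets, and the $q_j$ are obtained from matrix square roots.
For the realization, the theorem of Agler, Ball and Trent \cite{Agler,BT} is
invoked, and the blocks of the system matrix are then found entry by entry,
with a case distinction. We know of no later proof. Tight frames for
non-negative masks are also constructed in \cite{CS,DH,KAPS}, but these works
address the UEP and not the identity \eqref{eq:Agler}.

In Section \ref{sec:system} we proceed in the opposite direction and write down
the system first. Build each monomial of $f_p$ one variable at a time, and
record the intermediate products in a chain. One can separate either the first
terms or the last terms of the chains from the rest, and the two resulting
lists differ by a permutation. Up to two constant isometric factors, this
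permutation is the system matrix. The identity \eqref{eq:Agler} says that it
preserves inner products (Theorem \ref{th:main}), and nilpotency says that the
chains are finite (Corollary \ref{cor:real}). The only fact we quote is that an
orthonormal set extends to an orthonormal basis. The whole argument is in
subsection \ref{subsec:main}. The remaining subsections compare its output with
that of \cite{CPSS2}.

The individual ingredients have a history. Splitting each coefficient into two
square roots is used by Grinshpan, Kaliuzhnyi-Verbovetskyi and Woerdeman
\cite[Section 3]{GKW} for determinantal representations. They also expand
monomials one variable at a time, and theirs is the closest construction we
know. It is related to the factorization theorem of Blecher and Paulsen
\cite{BP}, which we do not need. The same square roots appear in the frame
construction of Karantzas, Atreas, Papadakis and Stavropoulos
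\cite[Section 2]{KAPS} and in the linear combinations of unitaries of quantum
computing \cite{ChW}. Our chains are the delay lines of signal processing, and
they take the place of the telescoping sums in \cite{CPSS2}. Taking inner
products in the equation of an isometric system is the standard, easy direction
of realization theory, see \cite{BT} or the appendix of \cite{CPSS2}. Our
contribution is to combine these devices into formula \eqref{eq:V}, which
replaces the computations in both proofs of \cite{CPSS2}.

Section \ref{sec:convex} is independent of the rest. It treats the description
of the extremal sub-QMF masks in \cite[Theorem 2.2]{CPSS2}, whose proof there
depends on Schm\"udgen's Positivstellensatz \cite{Schm}. We replace that
theorem by a one-line identity.

\section{System theory and non-negative masks}\label{sec:system}

We identify the character group $G'$ of $G$ with $\Z^d/M\Z^d$, so that each
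$\chi\in G'$ is a coset. Fix representatives $\alpha_\chi\in\chi$ and write
$\alpha=\alpha_\chi+M\beta(\alpha)$ for $\alpha\in\chi$. In the variable
$\xi=z^M$, for which $\xi^\beta=z^{M\beta}$, the polyphase components and the
polyphase vector of $p\in\C[z]$ are
\begin{equation}\label{eq:fp}
 \tilde p_\chi(\xi)=\sum_{\alpha\in\chi}p(\alpha)\,\xi^{\beta(\alpha)},
 \qquad f_p=\bigl(m^{1/2}\tilde p_\chi\bigr)_{\chi\in G'} .
\end{equation}
Let $\cI=\{\alpha:p(\alpha)\ne0\}$. As in \cite{CPSS2}, the $\tilde p_\chi$ are
understood to be polynomials, i.e.\ $\beta(\alpha)\in\N_0^d$ for
$\alpha\in\cI$. Any representatives with this property may be used. They always
exist, since one can subtract $M(k,\ldots,k)^T$, with $k$ large, from each
$\alpha_\chi$. By Fourier inversion on $G$, the sum rules are equivalent to
$\tilde p_\chi(\bone)=m^{-1}$ for all $\chi\in G'$.

For maps $q_1,\ldots,q_d$ with $N_1,\ldots,N_d$ entries we put
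\[
 g=\begin{pmatrix}q_1\\ \vdots\\ q_d\end{pmatrix},\qquad
 E(\xi)=\diag(\xi_1I_{N_1},\ldots,\xi_dI_{N_d}).
\]
We allow $N_j=0$. In \eqref{eq:Agler}, an empty map has the same effect as the
zero polynomial.

\subsection{The decomposition and the realization}\label{subsec:main}

\begin{Theorem}[{\cite[Theorem 4.2]{CPSS2}}]\label{th:main}
If the coefficients of $p\in\C[z]$ are non-negative and
$\tilde p_\chi(\bone)=m^{-1}$ for every $\chi\in G'$, then $p\in\calS_A$.
\end{Theorem}

\begin{proof}
Define two columns $u,w$ and $m$ rows $k_\chi$, all indexed by $\alpha\in\cI$,
by
\[
 u_\alpha=\sqrt{p(\alpha)},\qquad
 w_\alpha(\xi)=u_\alpha\,\xi^{\beta(\alpha)},\qquad
 k_{\chi,\alpha}=\begin{cases}m^{1/2}u_\alpha,&\alpha\in\chi,\\
 0,&\alpha\notin\chi.\end{cases}
\]
The coefficients of $p$ in each coset add up to $m^{-1}$. Hence $u$ is a unit
vector, and the $k_\chi$ are unit vectors with disjoint supports. Take the
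$k_\chi$ as the first $m$ rows of an orthogonal matrix $U$. Since
$k_\chi w=m^{1/2}\tilde p_\chi$, we have $Uw=\binom{f_p}{q_0}$ with a
polynomial map $q_0$.

For each $\alpha\in\cI$, pass from $u_\alpha$ to $w_\alpha$ by multiplying by
one variable at a time. This gives a chain
\begin{equation}\label{eq:chain}
 u_\alpha,\quad u_\alpha\xi_{j_1},\quad u_\alpha\xi_{j_1}\xi_{j_2},\quad
 \ldots,\quad u_\alpha\xi^{\beta(\alpha)}=w_\alpha
 \qquad(j_1\le j_2\le\cdots),
\end{equation}
which has a single term if $\beta(\alpha)=0$. For $j=1,\ldots,d$, let $q_j$
list, with repetitions, those terms of all the chains that are about to be
multiplied by $\xi_j$.

Now read the collection of all terms in two ways. The vector $u$ lists the
first terms of the chains, and $E(\xi)g$ lists all the others. The vector $w$
lists the last terms, and $g$ lists all the others. So a constant permutation
matrix $P$ maps $\binom{u}{E(\xi)g}$ to $\binom{w}{g}$. Consequently
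\begin{equation}\label{eq:V}
 V=\begin{pmatrix}U&0\\0&I\end{pmatrix}P\begin{pmatrix}u&0\\0&I\end{pmatrix}
 \qquad\text{satisfies}\qquad
 V\begin{pmatrix}1\\E(\xi)g(\xi)\end{pmatrix}
 =\begin{pmatrix}f_p(\xi)\\q_0(\xi)\\g(\xi)\end{pmatrix}.
\end{equation}
As a product of isometries, $V$ preserves inner products. Applying this to
\eqref{eq:V} at the points $\xi$ and $\eta$, we get
\[
 1+\sum_{j=1}^d\xi_j\bar\eta_j\,q_j(\eta)^*q_j(\xi)
 =f_p(\eta)^*f_p(\xi)+\sum_{j=0}^d q_j(\eta)^*q_j(\xi),
\]
which is \eqref{eq:Agler}.
\end{proof}

The matrix $V$ is already the required system matrix.

\begin{Corollary}[{\cite[Corollary 4.4]{CPSS2}}]\label{cor:real}
For $p$ as in Theorem \ref{th:main}, there is a finite isometric matrix
$\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ such that, for all
$\xi\in\C^d$, the matrix $DE(\xi)$ is nilpotent and
\begin{equation}\label{eq:real}
 \begin{pmatrix}f_p\\q_0\end{pmatrix}(\xi)=A+BE(\xi)(I-DE(\xi))^{-1}C .
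\end{equation}
\end{Corollary}

\begin{proof}
Write $V=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$, so that
\eqref{eq:V} reads
\[
 \begin{pmatrix}f_p\\q_0\end{pmatrix}=A+BE(\xi)g,\qquad g=C+DE(\xi)g .
\]
The block $D$ is also the lower right block of $P$. Thus $DE(\xi)$ sends the
basis vector at a position of a chain to a multiple of the basis vector at the
next position, or to zero if the next position is the last one. The chains are
finite, so $DE(\xi)$ is nilpotent. The second equation gives
$g=(I-DE(\xi))^{-1}C$, and the first one becomes \eqref{eq:real}.
\end{proof}

\subsection{Dimensions of the realization}\label{subsec:dim}

Neither statement involves dimensions, but the construction in \cite{CPSS2}
comes with $N_0=|\tilde\cI|$ and $N_j=\prod_{k\le j}(n_k+1)$, where
\[
 \tilde\cI=\{\beta(\alpha):\alpha\in\cI\},\qquad
 n_j=\max\{\beta_j:\beta\in\tilde\cI\}.
\]
Our lists can be longer, since a monomial may occur in many chains. The
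repetitions disappear when $V$ is restricted to a subspace.

\begin{Proposition}\label{prop:dim}
Theorem \ref{th:main} and Corollary \ref{cor:real} hold with
\[
 N_0\le\min\{|\cI|-m,\ |\tilde\cI|-1\},\qquad
 N_j\le n_j\prod_{k<j}(n_k+1),\quad j=1,\ldots,d .
\]
\end{Proposition}

\begin{proof}
For $j=0,\ldots,d$, let $H_j$ be the span of the values of $q_j$ or,
equivalently, of its coefficient vectors. Put $H=H_1\oplus\cdots\oplus H_d$. By
the ordering in \eqref{eq:chain}, each monomial of $\xi_jq_j$ contains $\xi_j$
and no later variable. Hence no monomial occurs in two of the blocks
$1,\xi_1q_1,\ldots,\xi_dq_d$, and the vectors $\binom{1}{E(\xi)g(\xi)}$ span
$\C\oplus H$. By \eqref{eq:V}, the isometry $V$ maps this space into
$\C^m\oplus H_0\oplus H$. In particular, $H$ is invariant under $D$ as well as
under $E(\xi)$. We restrict $V$ to $\C\oplus H$ and choose orthonormal bases of
the $H_j$. The equation in \eqref{eq:V} and the nilpotency persist, now with
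$N_j=\dim H_j$.

For $j\ge1$, the exponents $\gamma$ occurring in $q_j$ satisfy $\gamma_k\le n_k$
for $k<j$, $\gamma_j<n_j$, and $\gamma_k=0$ for $k>j$. Counting them bounds
$\dim H_j$. The map $q_0$ has $|\cI|-m$ entries and at most $|\tilde\cI|$
coefficient vectors. These vectors add up to $q_0(\bone)$, which is zero
because $\|f_p(\bone)\|=1=\|Uu\|$. This bounds $\dim H_0$.
\end{proof}

\begin{Remark}
Our $q_0$ satisfies
$q_0(\eta)^*q_0(\xi)=w(\eta)^*w(\xi)-f_p(\eta)^*f_p(\xi)$. The coefficient
matrix of the right side, with respect to
$v(\xi)=(\xi^\beta)_{\beta\in\tilde\cI}$, is the diagonally dominant matrix
$A_0$ of \cite{CPSS2}. Therefore $q_0(\xi)\mapsto\sqrt{A_0}\,v(\xi)$ extends to
a linear isometry on $H_0$. Composing the restricted $V$ with it gives
\eqref{eq:real} also for the particular completion $\sqrt{A_0}\,v$ chosen in
\cite{CPSS2}.
\end{Remark}

\begin{Remark}
The frame itself comes from the same data. Complete the column $u$ to an
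orthogonal matrix $(u,Q)$ and put
\[
 a_l(z)=\sum_{\alpha\in\cI}\sqrt{p(\alpha)}\,Q_{\alpha,l}\,z^\alpha,
 \qquad l=1,\ldots,|\cI|-1 .
\]
The matrix $U\diag(\xi^{\beta(\alpha)})\,(u,Q)$ is unitary on $\T^d$, and its
first $m$ rows form the matrix $(f_p,f_{a_1},f_{a_2},\ldots)$. Hence
$f_pf_p^*+\sum_lf_{a_l}f_{a_l}^*=I_m$ on $\T^d$, which is the polyphase form of
\eqref{eq:UEP}. For $M=2I$, these frames are due to Karantzas et al.\
\cite[Section 2]{KAPS}.
\end{Remark}

\subsection{Bivariate example: the three-directional box-spline}

\begin{Example}
Let $M=2I_2$ and
\[
 p(z)=\tfrac18\bigl((1+z_1^2z_2^2)+z_1(1+z_2^2)+z_2(1+z_1^2)+2z_1z_2\bigr),
\]
where the terms are grouped by cosets. With $\xi_j=z_j^2$ we have
\[
 w=8^{-1/2}\bigl(1,\ \xi_1\xi_2;\ \ 1,\ \xi_2;\ \ 1,\ \xi_1;\ \ \sqrt2\bigr)^T .
\]
The rows $k_\chi$ equal $2^{-1/2}(1,1)$ on each of the three pairs, and $1$ on
the last entry. Completing them by $2^{-1/2}(1,-1)$ on each pair gives
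\[
 f_p=\tfrac14(1+\xi_1\xi_2,\ 1+\xi_2,\ 1+\xi_1,\ 2)^T,\qquad
 q_0=\tfrac14(1-\xi_1\xi_2,\ 1-\xi_2,\ 1-\xi_1)^T .
\]
Up to the factor $8^{-1/2}$, the chains with more than one term are
$(1,\xi_1,\xi_1\xi_2)$, $(1,\xi_2)$ and $(1,\xi_1)$. We read off
\[
 q_1=8^{-1/2}(1,\ 1)^T,\qquad q_2=8^{-1/2}(\xi_1,\ 1)^T .
\]
The $4\times4$ matrix $D$ has the single non-zero entry $D_{31}=1$. The
restriction in Proposition \ref{prop:dim} replaces $q_1$ by the scalar $1/2$.
Up to the order of the coordinates, the result is the realization with three
states in \cite[Example 4.6]{CPSS2}.
\end{Example}

\section{Extremal points of sub-QMF masks}\label{sec:convex}

In this section the coefficients of the trigonometric polynomial
$p\in\C[\T^d]$ are arbitrary complex numbers. Let $\calS$ be the set of all $p$
with $p(\bone)=1$ that satisfy the sub-QMF condition $F_p^*F_p\le1$ on $\T^d$.
Let $\calS_\sos$ consist of those $p\in\calS$ that satisfy \eqref{eq:sos}. Both
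sets are convex \cite[Theorem 2.1]{CPSS2}, although we shall not use this.

In \cite{CPSS2}, a small multiple of $1-F_p^*F_p$ is added to $p$. This
produces a strictly positive factor, which is a sum of squares by \cite{Schm}.
We perturb $p$ multiplicatively instead, a familiar device in extremal problems
(compare \cite{dLR}). With a purely imaginary perturbation, the new factor is a
single explicit square.

\begin{Theorem}[{\cite[Theorem 2.2]{CPSS2}}]
The sets $\calS$ and $\calS_\sos$ have the same extremal points, namely the
masks $p\in\calS$ that satisfy the QMF condition $F_p^*F_p=1$ on $\T^d$.
\end{Theorem}

\begin{proof}
For $p\in\calS$, put $r=1-F_p^*F_p$. This trigonometric polynomial is
non-negative and $G$-invariant. It vanishes at $(\bone)$, because $p(\bone)=1$.

If $r=0$, then $p\in\calS_\sos$, and each $F_p(z)$ is an extremal point of the
Euclidean unit ball of $\C^m$. The map $p\mapsto F_p$ is linear and injective,
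so $p$ is extremal in $\calS$ and hence in $\calS_\sos$.

For the converse, let $p_\pm=(1\pm ir)p$. Then $p_\pm(\bone)=1$,
$p=\frac12(p_++p_-)$, and
\[
 1-F_{p_\pm}^*F_{p_\pm}=1-(1+r^2)(1-r)=r\,(1-r+r^2)
 =r\,\bigl|1-e^{i\pi/3}r\bigr|^2 .
\]
Thus $p_\pm\in\calS$. If $p\in\calS_\sos$, then multiplying each $h_l$ in
\eqref{eq:sos} by $1-e^{i\pi/3}r$ shows that $p_\pm\in\calS_\sos$. If $p$ is
extremal in either set, it follows that $p_+=p_-$, i.e.\ $rp=0$. Since
$\C[\T^d]$ has no zero divisors and $p\ne0$, we conclude that $r=0$.
\end{proof}

\end{document}
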